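# Hamiltonian stability of all isoparametric Gauss images and all homogeneous Lagrangians in complex hyperquadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hamiltonian stability of the Gauss image of every isoparametric hypersurface in a sphere, homogeneous or not. In the non-homogeneous cases we also find the first eigenvalue, the index and the null space. We then determine the stability of every compact homogeneous Lagrangian submanifold of the complex hyperquadric, minimal or not. In both classes we decide exactly which submanifolds locally minimize volume under Hamiltonian deformations.

## 1. Introduction

Write points of the hyperquadric $Q_n$ as $[a+ib]$, with $a,b\in\mathbb R^{n+2}$ orthonormal. We use the metric $|da^\perp|^2+|db^\perp|^2$, where $\perp$ is the projection orthogonal to $a$ and $b$. Its Einstein constant is $n$, and its Kähler form is a constant multiple of $d\langle b,da\rangle$.

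Let $L\subset Q_n$ be a compact Lagrangian submanifold that is critical for volume under Hamiltonian deformations. Minimal and homogeneous Lagrangians have this property. Let $\mathcal I(f)$ be the second variation of volume in the direction $J\nabla f$. The kernel of $\mathcal I$ contains the constants and the Killing potentials
$$\mathcal K=\{\langle Za,b\rangle|_L : Z\in\mathfrak{so}(n+2)\}.$$
We call $L$:

- *stable* if $\mathcal I\ge0$;
- *strictly stable* if, in addition, $\ker\mathcal I=\mathbb R+\mathcal K$;
- *locally minimizing* if $\operatorname{Vol}(L_f)\ge\operatorname{Vol}(L)$ for all $C^2$-small $f$, where $L_f$ is the graph of $df$ in a Weinstein neighbourhood.

### Previous results

Let $N\subset S^{n+1}$ be a compact isoparametric hypersurface with $g$ distinct principal curvatures and multiplicities $m_1\le m_2$ (equal if $g$ is odd). Its Gauss image $\mathcal G(N)\cong N/\mathbb Z_g$ is an embedded minimal Lagrangian [Pa, MO1].

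Ma and Ohnita [MO1] classified the compact homogeneous Lagrangians in $Q_n$. They posed the problem of deciding the stability of $\mathcal G(N)$ and solved it for $g\le3$. In [MO2] they solved it for all homogeneous $N$: the Gauss image is stable exactly when $m_2-m_1\le2$ or $N$ is of type EIII, and it is strictly stable when $m_2-m_1\le1$ or $N$ is of type EIII.

To my knowledge this is the best previous result. It does not cover the non-homogeneous hypersurfaces or the non-minimal orbits of [MO1]. It also does not decide local minimality when $m_2-m_1=2$.

### New results

**Theorem A.** *Let $N$ be any compact isoparametric hypersurface in a sphere, and let $L=\mathcal G(N)$.*

1. *If $m_2-m_1\le1$, or $N$ is homogeneous of type EIII, then $L$ is strictly stable and locally minimizing.*
2. *If $m_2-m_1=2$, then $L$ is stable but not locally minimizing.*
3. *In all other cases $L$ is unstable.*

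*Exactly four non-homogeneous families have stable Gauss image: one with multiplicities $\{3,4\}$ and three with multiplicities $\{7,8\}$.*

The new parts are all the non-homogeneous cases and the failure of local minimality in (2).

By [MO1, Prop. 3.1], the four families give non-homogeneous, strictly stable minimal Lagrangians in $Q_{14}$ and $Q_{30}$. The multiplicities alone do not determine stability: of the two families with multiplicities $\{6,9\}$, only EIII is stable. Iriyeh, Sakai and Tasaki [IST, §6] asked which real forms of $Q_n$ are Hamiltonian volume minimizing. Part (2) rules out the stable real forms $(S^m\times S^{m+2})/\mathbb Z_2$.

The main step concerns the hypersurfaces of Ozeki–Takeuchi and Ferus–Karcher–Münzner (OT–FKM). Such a family is defined by symmetric matrices $P_0,\dots,P_m$ on $\mathbb R^{2l}$ satisfying $\{P_j,P_h\}=2\delta_{jh}I$, where braces denote the anticommutator. Its multiplicities are $m$ and $k=l-m-1\ge1$, and $n=2(m+k)$. Let $\Sigma\cong S^m$ be the unit sphere in the span of the $P_j$. The Gauss image fibres over $\Sigma/\pm1$; see §3.

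**Theorem B.** *Let $L$ be the Gauss image of an OT–FKM family with $m\le k+1$. Up to congruence, this covers every OT–FKM family except EIII.*

*Spherical harmonics of even degree $q$ on $\Sigma$ pull back to eigenfunctions of $\Delta_L$ with eigenvalue $2q(q+m-1)$. On the orthogonal complement of all these functions, $\Delta_L\ge n$, with equality exactly on $\mathcal K$. Consequently*
$$\lambda_1(L)=\min\{n,\,4(m+1)\},\qquad \operatorname{index}\mathcal I=\binom{m+q_0}{m}-1,$$
*where $q_0\ge0$ is the largest even integer with $q_0(q_0+m-1)<m+k$. If $m\ge2$, then $\ker\mathcal I=\mathbb R+\mathcal K$.*

We now turn to homogeneous Lagrangians. Put $e(t)=(\cos t,\sin t)$, and for $0\le s<1$ put $c=\sqrt{1-s^2}$. By [MO1, Thm. 4.1], every compact homogeneous Lagrangian in $Q_n$ is congruent to one of the following:

- a Gauss image of a homogeneous isoparametric hypersurface;
- a circle in $Q_1=S^2$, or a product of circles in $Q_2=S^2\times S^2$;
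- for $\mathbb R^{n+2}=\mathbb R^2\oplus\mathbb R^n$ and $n\ge3$,
$$L^{(2)}_s=\{[e(t)+i(se'(t)+cu)] : t\in\mathbb R,\ u\in S^{n-1}\};$$
- for $\mathbb R^{n+2}=\mathbb R^2\otimes\mathbb R^l$ and $l\ge3$,
$$L^{(4)}_s=\{[e(\tau)\otimes y_++ie'(\tau)\otimes y_-] : \tau\in\mathbb R,\ |y_\pm|=1,\ \langle y_+,y_-\rangle=s\}.$$

The last two are the orbits $K\cdot[W_\lambda]$ of [MO1], with $s=|\operatorname{Im}\lambda|$. They are minimal only for $s=0$, where they are Gauss images with $g=2$ and $g=4$.

**Theorem C.** *Circles and products of circles are strictly stable and locally minimizing. For $L=L_s^{(g)}$, put $\nu=2n/g$.*

1. *If $\nu(\nu-1)s^2>\nu-4$, then $L$ is strictly stable and locally minimizing.*
2. *If $\nu(\nu-1)s^2=\nu-4$, then $L$ is stable but not locally minimizing.*
3. *Otherwise $L$ is unstable, with index $2\,\#\{j\ge1:4j^2<\nu-\nu(\nu-1)s^2\}$.*

The statement about circles is elementary and is included for completeness. Theorems A and C together cover every compact homogeneous Lagrangian in $Q_n$. We make no claim about global volume minimization.

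## 2. Preliminaries

Laplacians are nonnegative. Let $S(X,Y,Z)=\langle \mathrm{II}(X,Y),JZ\rangle$ be the cubic form of $L$, and write $\operatorname{tr}\mathrm{II}=JT$. Oh's formula [Oh] is
$$\mathcal I(f)=\int_L (\Delta f)^2-n|\nabla f|^2-2S(\nabla f,\nabla f,T)+(Tf)^2. \tag{1}$$
For minimal $L$, the form $\mathcal I$ is therefore represented by $\Delta(\Delta-n)$.

Suppose $z=a+ib$ is a horizontal local lift of $L$, meaning $\langle dz,iz\rangle=0$ for the real inner product on $\mathbb C^{n+2}$. Then the induced metric is $|dz|^2$, and
$$S(X,Y,Z)=\langle XYz,\,iZz\rangle. \tag{2}$$

The following fact is noted in [MO2, §1]. We include a proof.

**Lemma 1.** *A strictly stable $L$ is locally minimizing.*

*Proof.* The volume of $L_f$ is the integral of a smooth function of the $1$-jet of $df$. Hence
$$\operatorname{Vol}(L_f)-\operatorname{Vol}(L)=\tfrac12\mathcal I(f)+O\big(\|f\|_{C^2}\|f\|_{W^{2,2}}^2\big).$$
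By ellipticity and strict stability, $\mathcal I$ is $W^{2,2}$-coercive on $(\mathbb R+\mathcal K)^\perp$. This proves the claim for small $f$ in that subspace.

For general $f$, choose a subspace $\mathfrak v\subset\mathfrak{so}(n+2)$ that maps isomorphically onto $(\mathbb R+\mathcal K)/\mathbb R$. The flow $e^{tZ}$ is Hamiltonian, so for small $Z\in\mathfrak v$ we have $e^ZL_f=L_{f_Z}$ with $f_Z$ of mean zero.

The projection of $f_Z$ to $(\mathbb R+\mathcal K)/\mathbb R$ is continuous in $(Z,f)$. For $f=0$ it is a local diffeomorphism in $Z$ sending $0$ to $0$. By degree theory it has a zero $Z$ that tends to $0$ with $\|f\|_{C^2}$. The first case applies to this $f_Z$, and $e^Z$ preserves volume. ∎

We use two further published results.

**(F1) Classification** (Cartan, Münzner, and [DN, Mi, CCJ, Chi] with the references there). Every compact isoparametric hypersurface in a sphere is homogeneous or of OT–FKM type. For $g=4$, the only families not of OT–FKM type have multiplicities $(2,2)$ and $(4,5)$.

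**(F2) Clifford families** [FKM, §§3.5, 4.3–4.4, 5].

- The integer $l$ is a multiple of $\delta(m)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$.
- Thus $m>k+1$ only for $(m,k)=(5,2),(6,1),(9,6)$. The first two families are congruent to the $(2,5)$ and $(1,6)$ families. The third is EIII.
- The families with $m\le2$ are homogeneous. So is one of the two $(4,3)$ families; the other is congruent to the $(3,4)$ family.
- The $(3,4)$ family, the $(7,8)$ family and the two $(8,7)$ families are non-homogeneous and pairwise incongruent.

## 3. Proof of Theorem B

We filter functions by polynomial degree, as Solomon did in his work on the spectra of isoparametric hypersurfaces [So]. This takes the place of a transitive symmetry group.

### 3.1. The Laplacian of the Gauss image

By [FKM, §§2.8, 4.2], the focal submanifold
$$M=\{x\in S^{2l-1}:\langle P_jx,x\rangle=0\text{ for all }j\}$$
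is minimal in the sphere, has dimension $m+2k$, and has the orthonormal normal frame $P_0x,\dots,P_mx$. The hypersurfaces are the tubes around $M$, so the Gauss map is
$$M\times\Sigma\to Q_n,\qquad (x,P)\mapsto[x+iPx].$$
The circle $\cos\theta\,x+\sin\theta\,Px$ meets $M$ exactly when $\theta\in\frac\pi2\mathbb Z$. Hence
$$L=(M\times\Sigma)/\langle\sigma\rangle,\qquad \sigma(x,P)=(Px,-P).$$

Every $P\in\Sigma$ acts isometrically on $M$. So does $e^{tPQ}=P(\cos t\,P+\sin t\,Q)$ for orthonormal $P,Q\in\Sigma$.

For $\xi\in T_xM$ and $Q\in T_P\Sigma$, both $\xi$ and $P\xi+Qx$ are orthogonal to $x$ and $Px$. The induced metric is therefore
$$|(\xi,Q)|^2=|\xi|^2+|P\xi+Qx|^2=2\left|\xi+\tfrac12PQx\right|^2+\tfrac12|Q|^2. \tag{3}$$
Its volume measure is a constant multiple of the product measure. Put $D_Qf=df(-\frac12PQx,Q)$. Then $|\nabla f|^2=\frac12|\nabla^Mf|^2+2|Df|^2$, so
$$\Delta_L=\tfrac12\Delta_M+2D^*D. \tag{4}$$

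### 3.2. The degree filtration

For even $d\ge0$, let $\mathcal P_d$ consist of the restrictions to $M$ of homogeneous polynomials of degree $d$, and put $\mathcal P_{-2}=0$. Since $|x|=1$ on $M$, we have $\mathcal P_{d-2}\subset\mathcal P_d$. Let $\mathcal H_d=\mathcal P_d\ominus\mathcal P_{d-2}$ in $L^2(M)$. Let $X_j$ be differentiation along the vector field $P_jx$.

**Lemma 2.** *If $F$ is a homogeneous polynomial of degree $d$, then on $M$*
$$\Delta_MF=d(d+2k-2)F+\sum_jX_j^2F-\operatorname{tr}\operatorname{Hess}F. \tag{5}$$
*Hence $\Delta_M$ preserves $\mathcal H_d$, and $\Delta_M\ge d(d+2k-2)$ there.*

*Proof.* The mean curvature vector of $M$ in $\mathbb R^{2l}$ is $-(m+2k)x$. Thus
$$\Delta_MF=-\operatorname{tr}\operatorname{Hess}F+\operatorname{Hess}F(x,x)+\sum_j\operatorname{Hess}F(P_jx,P_jx)+(m+2k)\,d\cdot F.$$
We have $\operatorname{Hess}F(x,x)=d(d-1)F$. Since $P_j^2=I$, we also have $\operatorname{Hess}F(P_jx,P_jx)=X_j^2F-d\cdot F$. This gives (5).

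So $\Delta_M$ preserves each $\mathcal P_d$ and, being symmetric, each $\mathcal H_d$. Its action on $\mathcal H_d\cong\mathcal P_d/\mathcal P_{d-2}$ is a quotient of the operator $d(d+2k-2)+\sum X_j^2$ on homogeneous polynomials of degree $d$.

For the Fischer inner product $\langle F,G\rangle=F(\partial)G$, the adjoint of $x_a\partial_b$ is $x_b\partial_a$. Since $P_j$ is symmetric, $X_j$ is self-adjoint. Hence $\sum X_j^2$ has nonnegative eigenvalues. ∎

The isometries $P$ and $e^{tPQ}$ preserve $\mathcal H_d$. So $D$ is a metric connection on $\Sigma\times\mathcal H_d$, and both $\Delta_L$ and $\sigma$ preserve $C^\infty(\Sigma;\mathcal H_d)$.

Functions on $L$ are even in $x$, because $\sigma^2(x,P)=(-x,P)$. The mutually orthogonal spaces $C^\infty(\Sigma;\mathcal H_d)$ have dense sum among such functions. Every eigenspace of $\Delta_L$ therefore splits according to $d$.

**Degree $0$.** Here $\Delta_L=2\Delta_\Sigma$, and $\sigma$-invariance means evenness on $\Sigma$. This gives the eigenvalues $2q(q+m-1)$ with $q$ even.

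**Degree $d\ge4$.** By (4), Lemma 2 and $m\le k+1$,
$$\Delta_L\ge4k+4>2m+2k=n.$$

### 3.3. Degree two

For a traceless symmetric matrix $A$, put $F_A=\langle Ax,x\rangle|_M$. By (5),
$$\Delta_MF_A=F_{\Theta A},\qquad \Theta A=4kA+\sum_j\{P_j,\{P_j,A\}\}=4kA+2\sum_j(A+P_jAP_j).$$
The operator $\Theta$ is positive for the trace inner product, hence invertible. So every $F_A$ has mean zero, and $A\mapsto F_A$ maps onto $\mathcal H_2$.

The kernel of this map is invariant under conjugation by every $P\in\Sigma$. So is its orthogonal complement $\mathcal S$ for the trace inner product. Thus $\mathcal S$ is also invariant under $\Theta$ and $[PQ,\cdot\,]$. We identify $\mathcal H_2$ with $\mathcal S$.

Let $f=\langle A(P)x,x\rangle$, with $A:\Sigma\to\mathcal S$, be an eigenfunction on $L$ with eigenvalue $\lambda$. The connection becomes
$$D_QA=\partial_QA+\tfrac12[PQ,A].$$
This formula defines a connection on all matrix-valued functions. It preserves the trace inner product, satisfies the Leibniz rule for matrix products, and satisfies $DP=0$.

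The operator $D^*D=-\operatorname{tr}D^2$ does not depend on which parallel inner product is used. Pairing (4) with $A$ in the trace inner product gives
$$\lambda\int_\Sigma|A|^2=\int_\Sigma 2k|A|^2+\tfrac12\sum_j|\{P_j,A\}|^2+2|DA|^2. \tag{6}$$

Invariance under $\sigma$ says that $A(-P)=PA(P)P$. The involution $(x,P)\mapsto(x,-P)$ is an isometry of (3) and preserves this condition. We may therefore assume $A(-P)=\epsilon A(P)$ with $\epsilon=\pm1$. Then $PAP=\epsilon A$. Define
$$C=A\quad\text{if }\epsilon=-1,\qquad C=PA\quad\text{if }\epsilon=1.$$
In both cases $C$ is an odd function on $\Sigma$, and
$$|C|=|A|,\qquad |DC|=|DA|,\qquad PCP=\epsilon C.$$

Conjugation by $P$ acts by $\epsilon$ on $D_QC$ and by $-\epsilon$ on $[PQ,C]$, so these two matrices are orthogonal. Also $[PQ,C]$ equals $P\{Q,A\}$ if $\epsilon=-1$, and $-\{Q,A\}$ if $\epsilon=1$. Therefore
$$|\partial_QC|^2=|D_QA|^2+\tfrac14|\{Q,A\}|^2.$$

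Evaluate the sum in (6) in an orthonormal basis that begins with $P$, and use $|\{P,A\}|^2=2(1+\epsilon)|A|^2$. We obtain
$$\lambda\int_\Sigma|C|^2=\int_\Sigma(2k+1+\epsilon)|C|^2+2|\partial C|^2\ \ge\ (n+1+\epsilon)\int_\Sigma|C|^2 .$$
The inequality is the Poincaré inequality on $S^m$, which applies because $C$ is odd. Thus $\lambda\ge n$.

If $\lambda=n$, then $\epsilon=-1$ and $A$ is linear: $A(\sum p_jP_j)=\sum p_jA_j$. The relation $\{A(P),P\}=0$ becomes
$$\{A_j,P_h\}+\{A_h,P_j\}=0\quad\text{for all }j,h. \tag{7}$$

For skew $Z$, the symmetric matrices $A_j=[P_j,Z]$ satisfy (7). We claim that every symmetric solution has this form. Suppose $A_0=\dots=A_{j-1}=0$. By (7), $A_j$ anticommutes with $P_0,\dots,P_j$. Hence $Z=\frac12P_jA_j$ is skew, commutes with $P_0,\dots,P_{j-1}$, and satisfies $[P_j,Z]=A_j$. Subtracting the solution defined by $Z$ makes $A_j$ vanish too, and the claim follows by induction.

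Consequently $f=\langle[P,Z]x,x\rangle=2\langle Zx,Px\rangle$ lies in $\mathcal K$.

Conversely, $\langle Zx,Px\rangle$ changes sign under $x\mapsto Px$ for fixed $P$. So $\mathcal K$ is orthogonal to the functions on $\Sigma$. Since $\mathcal K\subset\ker\mathcal I$, it lies in the $n$-eigenspace.

This proves the spectral statement and the formula for $\lambda_1$. The index formula follows because the even harmonics of degree at most $q_0$ on $S^m$ span a space of dimension $\binom{m+q_0}{m}$.

Finally, if $2q(q+m-1)=n$ with $q$ even, then $l=q(q+m-1)+1$ is odd. By (F2), this forces $m=1$. ∎

## 4. The second variation of the homogeneous Lagrangians

**Proposition 3.** *Let $L=L_s^{(g)}$, and put $t=2\tau$ if $g=4$, so that $t$ is defined on $L$ modulo $\pi$. For even $p$, the function $e^{ipt}$ is an eigenfunction of the operator representing $\mathcal I$. Its eigenvalue is a positive multiple of*
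$$p^2\big(p^2-\nu+\nu(\nu-1)s^2\big). \tag{8}$$
*On the orthogonal complement of these functions, $\mathcal I\ge0$, and all null vectors lie in $\mathbb R+\mathcal K$.*

We complexify function spaces in the proof.

### 4.1. The family $L_s^{(2)}$

Here $(t,u)\sim(t+\pi,-u)$. A horizontal lift is $z=e^{ist}\big(e+i(se'+cu)\big)$, with $z_t=ce^{ist}(ce'-su)$. The metric is $c^2(dt^2+|du|^2)$. By (2), $S(\partial_t,\cdot,\cdot)$ is $s$ times the metric. By $SO(n)$-invariance, $T$ is a multiple of $\partial_t$, so $T=nsc^{-2}\partial_t$.

Take $f=e^{ipt}\phi(u)$, where $\phi$ is a spherical harmonic of degree $q$ and $p+q$ is even. Put $\mu=p^2+q(q+n-2)$. By (1), $c^4\mathcal I$ acts on $f$ by the scalar
$$\mu\big(\mu-n(1+s^2)\big)+n^2s^2p^2.$$

- For $q=0$ this is (8).
- For $q=1$ the integer $p$ is odd, and the scalar equals $(p^2-1)(\mu+n(n-1)s^2)\ge0$. It vanishes only for $p=\pm1$, and those modes are Killing potentials.
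- For $q\ge2$ it is positive, since $\mu\ge2n$.

### 4.2. The family $L_s^{(4)}$

Put
$$k=l-2,\qquad \alpha=1-s,\qquad \beta=1+s,\qquad \gamma=\tfrac12\alpha\beta,$$
so that $n=2k+2$. Write $y_\pm=(\sqrt\beta\,u\pm\sqrt\alpha\,v)/\sqrt2$, with $(u,v)$ in the Stiefel manifold $V_2(\mathbb R^l)$.

In the unitary basis $(1,\pm i)/\sqrt2$ of $\mathbb C^2$, the points of $L$ are $[\sqrt\beta\,u:\sqrt\alpha\,e^{it}v]$. The identifications are
$$(t,u,v)\sim(t+\pi,-u,v)\sim(t+\pi,u,-v).$$
Expanding $a\wedge b$ shows that $\mathcal K$ is spanned by
$$\beta u_ju_h-\alpha v_jv_h\qquad\text{and}\qquad e^{\pm it}(u_jv_h-u_hv_j). \tag{9}$$

A horizontal lift is $z=(\sqrt\beta\,e^{-i\alpha t/2}u,\ \sqrt\alpha\,e^{i\beta t/2}v)$. It gives
$$|dz|^2=\gamma\,dt^2+\beta|du|^2+\alpha|dv|^2,\qquad S(\partial_t,\cdot,\cdot)=\gamma\big(s\,dt^2-|du|^2+|dv|^2\big).$$
Also $S$ vanishes on triples tangent to $V_2(\mathbb R^l)$. Taking the trace gives $T=\frac{ns}{\alpha\beta}\partial_t$.

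We use three nonnegative operators on $V_2(\mathbb R^l)$:

- $A$ is the Laplacian in $u$ on the unit sphere $S^k\subset v^\perp$;
- $B$ is the Laplacian in $v$ on the unit sphere $S^k\subset u^\perp$;
- $R=-\partial_\theta^2$, where $\theta$ rotates $(u,v)$ in its plane.

They commute with $SO(l)$, and $A+B+R$ is the Casimir operator.

Consider $f=e^{ipt}\phi(u,v)$, where $\phi$ has parity $(-1)^p$ in each of $u$ and $v$. On these functions put
$$G=\alpha\beta\Delta_L=2p^2+\alpha A+\beta B+\gamma R,\qquad Y=2p^2+A+B+(1-\gamma)R.$$
By (1), the form $(\alpha\beta)^2\mathcal I$ is represented by
$$\mathcal J=G^2-n\alpha\beta G-ns(4sp^2-\alpha^2A+\beta^2B)+n^2s^2p^2.$$
Comparing the coefficients of $p^2,A,B,R$ gives
$$\alpha\beta G+s(4sp^2-\alpha^2A+\beta^2B)=2G-\alpha\beta Y.$$
Hence
$$\mathcal J=(G-n)^2+n\alpha\beta(Y-n)+n^2s^2(p^2-1). \tag{10}$$
For constant $\phi$, this is four times (8).

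From now on let $\phi$ have mean zero. Since $\gamma\le\frac12$, we have
$$Y\ge 2p^2+A+B+\tfrac12R,$$
and the right side is the Laplacian of $L_0^{(4)}$. This is the OT–FKM Gauss image with $m=1$. In that description $\Sigma$ consists of the reflections of $\mathbb R^2$, $x=(a+b)/\sqrt2$, and $P$ is the reflection reversing $e(\tau)$. Functions of $P$ are thus functions of $t$. Theorem B now gives
$$Y\ge n,\quad\text{with equality only on Killing potentials of }L^{(4)}_0. \tag{11}$$

**The case $p\ne0$.** By (10) and (11), $\mathcal J\ge0$. Any null vector is a combination of functions of the second kind in (9), and these lie in $\mathcal K$ for every $s$.

**The case $p=0$.** Now $\phi$ is even in $u$ and in $v$, and
$$\mathcal J=G^2-2nG+n\alpha\beta Y.$$
The nonzero eigenvalues of $B$ on even functions are at least $2(k+1)=n$. The kernel of $B$ consists of the even functions of $u$. It contains exactly one copy of each representation $\mathcal E_d$ on spherical harmonics of even degree $d$ on $S^{l-1}$.

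We treat each nontrivial $SO(l)$-isotypic component separately.

*(i) The type is not $\mathcal E_d$ with $d$ even.* Then $G\ge\beta B\ge\beta n$, so $(G-n)^2\ge n^2s^2$. The Killing potentials of $L_0^{(4)}$ with $p=0$ have type $\mathcal E_2$. So (10) and (11) give $\mathcal J>0$.

*(ii) The type is $\mathcal E_2$.* The traceless symmetric matrices fixed by $S(O(1)\times O(1)\times O(k))$ form a plane. By Frobenius reciprocity, the component is spanned by $U=\langle Eu,u\rangle$ and $V=\langle Ev,v\rangle$, with $E$ traceless and symmetric. We have
$$AU=nU+2V,\quad BV=nV+2U,\quad AV=BU=0,\quad RU=-RV=2(U-V).$$
On the span of $U$ and $V$ for a fixed $E\neq0$, it follows that
$$\operatorname{tr}G=2n+2\alpha\beta,\qquad \det G=\alpha\beta\,n(n+2),\qquad \operatorname{tr}Y=2n+4-2\alpha\beta.$$
Thus $\operatorname{tr}\mathcal J=\alpha\beta(4n+4\alpha\beta-2n\alpha\beta)>0$. The Killing potential $\beta U-\alpha V$ lies in the kernel, so the other eigenvalue is positive.

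*(iii) The type is $\mathcal E_d$ with $d\ge4$ even.* Here $A+B+R$ is the scalar $C=d(d+k)$, and $C>\max\{2n,d^2\}$. A plane rotation has weights at most $d$ in absolute value on $\mathcal E_d$, so $R\le d^2$. Therefore
$$\mathcal J\ge G^2-2nG+\psi(\alpha),\qquad \psi(\alpha)=n\alpha\beta\big(C-\tfrac12\alpha\beta d^2\big),\qquad\beta=2-\alpha.$$
The function $\psi$ is increasing on $[0,1]$. It suffices to show that $\lambda^2-2n\lambda+\psi(\alpha)>0$ for every eigenvalue $\lambda$ of $G$.

On the multiplicity space, $\ker B$ is a line. By min–max, every eigenvalue of $G$ other than the lowest is at least $\beta n$. Testing on $\ker B$ and using $\gamma\le\alpha$ shows that the lowest is at most $\alpha C$.

If $\lambda\ge\beta n$, then $\lambda^2-2n\lambda\ge-\alpha\beta n^2$, while $\psi(\alpha)>\frac12n\alpha\beta C>\alpha\beta n^2$.

For the lowest eigenvalue, observe that for every $\alpha\in(0,1]$,
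$$\begin{aligned}(\alpha C)^2-2n\alpha C+\psi(\alpha)&=\alpha^2\big(C^2-nC-\tfrac12n\beta^2d^2\big)\\&\ge\tfrac12\alpha^2d^2\big((d+k)^2-8k-8\big)>0.\end{aligned} \tag{12}$$
If $\alpha C\le n$, this suffices, because $\lambda^2-2n\lambda$ decreases for $\lambda\le n$. If $\alpha C>n$, apply (12) at the parameter $n/C$. It gives $\psi(\alpha)\ge\psi(n/C)>n^2$, which again suffices.

This proves Proposition 3. ∎

## 5. The borderline cases

**Lemma 4.** *If $\nu(\nu-1)s_0^2=\nu-4$, then $L^{(g)}_{s_0}$ is not locally minimizing.*

*Proof.* In the parametrizations of §4, replace $s_0$ by $s(t)=s_0+\varepsilon\cos2t$. The form $\langle b,da\rangle$ is a constant multiple of $s\,dt$. So the variation $1$-form is a constant multiple of $d(\sin2t)$, and the deformation is Hamiltonian.

The induced metrics for $g=2$ and $g=4$ are, respectively,
$$(c^2+\dot s^2/c^2)\,dt^2+c^2|du|^2,\qquad \tfrac12(c^2+\dot s^2/c^2)\,dt^2+\beta|du|^2+\alpha|dv|^2.$$
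Put $w=1-s^2$. In both cases the volume is a positive constant times the mean over $t$ of
$$w^{\nu/2}\sqrt{1+\dot s^2/w^2}=V+\tfrac12W\dot s^2-\tfrac18Z\dot s^4+O(\dot s^6),$$
where $V=w^{\nu/2}$, $W=w^{\nu/2-2}$ and $Z=w^{\nu/2-4}$. With primes denoting $d/ds$,
$$V''=\big(\nu(\nu-1)s^2-\nu\big)W,\qquad W'=-(\nu-4)swZ,\qquad W''=(\nu-4)\big((\nu-5)s^2-1\big)Z.$$

Expand the mean in $\varepsilon$, evaluating all coefficients at $s_0$. Odd powers have mean zero. The coefficient of $\varepsilon^2$ is $\frac14V''+W=0$. The coefficient of $\varepsilon^4$ is
$$\frac{V''''}{64}+\frac{W''}{8}-\frac{3Z}{4}=\frac Z{32}\Big[2(\nu-4)\big((\nu-5)s_0^2-1\big)+w\big(21-(\nu-7)^2\big)-24\Big].$$
The hypothesis gives $\nu\ge4$ and $(\nu-5)s_0^2<1$. Since $0<w\le1$, the bracket is at most $-3$. So the volume decreases for small $\varepsilon\ne0$. ∎

**Lemma 5.** *For $m\ge1$, the real form $\{[x+iy]:x\in S^m,\ y\in S^{m+2}\}\subset Q_{2m+2}$ is not locally minimizing.*

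*Proof.* Let $r=x_0^2$ and $f=r/2$ on $S^m$. Consider the deformation
$$(x,y)\mapsto[x+i(\varepsilon\nabla f+\chi y)],\qquad \chi=\sqrt{1-\varepsilon^2|\nabla f|^2}.$$
It is compatible with $(x,y)\sim(-x,-y)$. It is Hamiltonian because $\langle b,da\rangle=\varepsilon\,df$.

We have $|\nabla f|^2=r(1-r)$. The Hessian of $f$ has eigenvalue $1-2r$ along $\nabla x_0$ and eigenvalue $-r$ on the orthogonal complement. Relative to the product metric, the induced metric therefore has the eigenvalues
$$\chi^2+\varepsilon^2(1-2r)^2/\chi^2,\qquad 1+\varepsilon^2r^2,\qquad \chi^2,$$
with multiplicities $1$, $m-1$ and $m+2$.

Put $\mu=m+3$. The volume density is
$$\chi^{\mu}\Big(1+\frac{\varepsilon^2(1-2r)^2}{\chi^4}\Big)^{1/2}(1+\varepsilon^2r^2)^{(\mu-4)/2}=1+\frac{\varepsilon^2}2a_2+\frac{\varepsilon^4}8a_4+O(\varepsilon^6),$$
where
$$\begin{aligned}a_2&=1-(\mu+4)r+2\mu r^2,\\ a_4&=-1+(16-2\mu)r+(\mu^2+10\mu-72)r^2\\&\qquad-(4\mu^2+12\mu-128)r^3+(4\mu^2-4\mu-56)r^4.\end{aligned}$$
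The mean of $r^j$ over $S^m$ is $\prod_{h=1}^j\frac{2h-1}{m+2h-1}$. Hence $a_2$ has mean zero, and $a_4$ has mean
$$-\frac{12\,m(m+2)}{(m+3)(m+5)(m+7)}<0.$$
So the volume decreases for small $\varepsilon\ne0$. ∎

## 6. Proofs of Theorems A and C

*Proof of Theorem C.* For $L_s^{(g)}$, apply Proposition 3 with $p=\pm2,\pm4,\dots$, together with Lemmas 1 and 4.

Now consider a product of circles with geodesic curvatures $\kappa_1,\kappa_2$, and put $\rho_j=\sqrt{n+\kappa_j^2}$. The Fourier modes have frequencies $\xi_j=p_j\rho_j$ with $p_j\in\mathbb Z$. By (1), $\mathcal I$ acts on such a mode by
$$\sum_j\xi_j^2(\xi_j^2-\rho_j^2)+2\xi_1\xi_2(\xi_1\xi_2+\kappa_1\kappa_2).$$
Since $\rho_j>|\kappa_j|$, this is nonnegative and vanishes only when $|p_1|+|p_2|\le1$. Those modes are the constants and the Killing potentials. For a single circle, omit $\xi_2$. Lemma 1 gives local minimality. ∎

*Proof of Theorem A.* Suppose first that $m_2-m_1=2$. By (F1) and the list of homogeneous families [MO1, Table 2], $g$ is $2$ or $4$.

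If $g=2$, then $L$ is stable [MO1, §5], and Lemma 5 applies. If $g=4$, the family is of OT–FKM type and $l=m_1+m_2+1$ is odd. Hence $(m,k)=(1,3)$. Then $L=L_0^{(4)}$ with $\nu=4$, and Theorem C(2) applies. This proves (2).

Now let $m_2-m_1\ne2$. If $N$ is homogeneous, the assertions about strict stability and instability are the results of [MO1, MO2] quoted in §1.

If $N$ is not homogeneous, then by (F1) and (F2) it is of OT–FKM type with $m\le k+1$, and Theorem B applies:

- if $|m-k|\le1$, then $4(m+1)>n$, so $L$ is strictly stable;
- if $|m-k|\ge3$, then $k\ge m+3$ and $4(m+1)<n$, so $L$ is unstable.

Lemma 1 gives local minimality in all the strictly stable cases.

Finally, by (F2) the only pairs with $m\ge3$ and $|m-k|\le1$ are $(3,4)$, $(4,3)$, $(7,8)$ and $(8,7)$. Again by (F2), they give exactly the four non-homogeneous families stated. ∎

## References

[CCJ] T. Cecil, Q.-S. Chi, G. Jensen, *Isoparametric hypersurfaces with four principal curvatures*, Ann. of Math. 166 (2007), 1–76.

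[Chi] Q.-S. Chi, *Isoparametric hypersurfaces with four principal curvatures, IV*, J. Differential Geom. 115 (2020); arXiv:1605.00976.

[DN] J. Dorfmeister, E. Neher, *Isoparametric hypersurfaces, case g = 6, m = 1*, Comm. Algebra 13 (1985).

[FKM] D. Ferus, H. Karcher, H. F. Münzner, *Cliffordalgebren und neue isoparametrische Hyperflächen*, Math. Z. 177 (1981), 479–502; English translation, arXiv:1112.2780.

[IST] H. Iriyeh, T. Sakai, H. Tasaki, *Lagrangian Floer homology of a pair of real forms in Hermitian symmetric spaces of compact type*, J. Math. Soc. Japan 65 (2013); arXiv:1108.0260.

[MO1] H. Ma, Y. Ohnita, *On Lagrangian submanifolds in complex hyperquadrics and isoparametric hypersurfaces in spheres*, Math. Z. 261 (2009); arXiv:0705.0694.

[MO2] H. Ma, Y. Ohnita, *Hamiltonian stability of the Gauss images of homogeneous isoparametric hypersurfaces*, I, J. Differential Geom. 97 (2014); II, Tohoku Math. J. 67 (2015); arXiv:1207.0338.

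[Mi] R. Miyaoka, *Isoparametric hypersurfaces with (g,m) = (6,2)*, Ann. of Math. 177 (2013); errata, 183 (2016).

[Oh] Y.-G. Oh, *Volume minimization of Lagrangian submanifolds under Hamiltonian deformations*, Math. Z. 212 (1993), 175–192.

[Pa] B. Palmer, *Hamiltonian minimality and Hamiltonian stability of Gauss maps*, Differential Geom. Appl. 7 (1997), 51–58.

[So] B. Solomon, *The harmonic analysis of cubic isoparametric minimal hypersurfaces I, II*, Amer. J. Math. 112 (1990); *Quartic isoparametric hypersurfaces and quadratic forms*, Math. Ann. 293 (1992).
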